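\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\phi{\varphi}
\def\orb{\mathcal{O}_{\phi}^{-}}
\DeclareMathOperator{\ord}{ord}

\title[Integer Points in Backward Orbits of Power Maps]{Integer Points in Backward Orbits of Power Maps: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ lie in a number field, with $\alpha$ neither $0$ nor a root of unity. V.~Sookdeo showed that only finitely many roots of $\beta$ are $S$-integral relative to $\alpha$. We give a short, effective proof which needs only basic properties of heights, the pigeonhole principle and two determinants. It uses no factorization of binomials, equidistribution, theorem on integral points, or linear forms in logarithms. The case where $\beta$ is a root of unity, due to Baker, Ih and Rumely, is covered by the same argument.
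\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of its places, containing the archimedean ones. If $\phi\in K(z)$ has degree at least $2$, the \emph{backward orbit} $\orb(\beta)$ of a point $\beta\in\P^1(K)$ consists of the $\gamma\in\P^1(\overline K)$ that some iterate of $\phi$ sends to $\beta$. By analogy with Silverman's theorem on integer points in forward orbits \cite{sil}, Sookdeo \cite{sook} proposed the following statement. The notion of integrality is recalled in Section \ref{integrality}.

\begin{conj}[Sookdeo]\label{conj}
Let $\alpha\in\P^1(K)$ have infinite forward orbit under $\phi$. Then only finitely many points of $\orb(\beta)$ are $S$-integral relative to $\alpha$.
\end{conj}

He deduced it for power maps and Chebyshev polynomials from his main theorem \cite[Th.~1.3]{sook}, which we prove here in a simpler way.

\begin{thm}\label{main-thm}
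Let $\alpha,\beta\in K$, with $\alpha$ neither $0$ nor a root of unity. Then only finitely many points of
$$\{\gamma\in\overline K \mid \gamma^n=\beta \text{ for some } n\ge1\}$$
are $S$-integral relative to $\alpha$.
\end{thm}

The original proof has two unrelated halves. If $\beta\ne0$ is not a root of unity, it factors $z^n-\beta$ over an extension of $K$ by repeated use of Capelli's theorem, and then applies Siegel's theorem on integral points. If $\beta$ is a root of unity, it quotes Baker, Ih and Rumely \cite{bir}, who combine A.~Baker's theorem on linear forms in logarithms with equidistribution in short arcs.

Later work has aimed at greater generality. Grant and Ih \cite{gi} treat division groups, and connect the torsion case with Schinzel's primitive divisor theorem \cite{sch}, which also rests on linear forms in logarithms. Uniform results are given by Yap \cite{yap} for roots of unity, by Young \cite{young} for monomial semigroups, and by Padhy and Rout \cite{pr} for backward orbits of power maps. These use quantitative equidistribution together with linear forms in logarithms.

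Our proof uses none of these theorems. As in work on primitive divisors, we estimate one quantity,
$$\Sigma_n=\sum_{v\in S}\log|\alpha^n-\beta|_v,$$
in two ways. Take $S$ large enough that $\alpha$ and $\beta\neq0$ are $S$-integers. If an $n$th root $\gamma$ of $\beta$ is $S$-integral relative to $\alpha$, a Vandermonde determinant gives
$$\Sigma_n\le (n-\deg\gamma)\,h(\alpha)+O(\sqrt n\log n).$$
On the other hand, $\Sigma_n\ge n\,h(\alpha)-o(n/\log n)$. Since $\deg\gamma\gg n/\log n$ for the appropriate $n$, this bounds $n$.

The lower bound for $\Sigma_n$ is a weak consequence of the theory of linear forms in logarithms. A reader willing to quote that theory needs only Lemmas \ref{degree} and \ref{upper}, which take less than a page. However, the bound is weak enough to be proved directly with one auxiliary polynomial, and we do so in Lemma \ref{lower}.

The individual techniques have precedents. Lemma \ref{upper} adapts Mignotte's sharpening of Liouville's inequality for numbers of small height \cite{mig}; see also \cite{mw,amo} for determinant and resultant arguments of this kind. We apply it to the roots of $z^n-\beta$ which are \emph{not} conjugate to $\gamma$, and this is what makes the shape and distribution of the Galois orbit irrelevant. Lemma \ref{lower} follows the effective Thue--Siegel method of Bombieri \cite{bom}, including its reduction to an approximation $g^r\approx a$. The use of a Wronskian for nonvanishing in that method is due to Bombieri and Cohen \cite{bc}; see \cite[\S1]{cdt} for the history and another approach. Our version is short because $g$ can be taken to be a low power of $\alpha$ close to $1$.

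\section{Heights, $S$-Integrality, and Preliminary Results}

\subsection{Heights}
Put $D=[K:\Q]$. For a place $v$ of $K$ above $p\le\infty$, let $|x|_v=|N_{K_v/\Q_p}(x)|_p^{1/D}$, and fix an extension of $|\cdot|_v$ to $\overline K$. These absolute values satisfy the triangle inequality, and $\prod_v|x|_v=1$ for $x\in K^*$. The height of $x\in K$ is $h(x)=\sum_v\log^+|x|_v$. By Northcott's theorem \cite[Th.~1.6.8]{hdg}, $K$ has only finitely many elements of height below a given bound. Hence there is $c_K>0$ such that $h(x)\ge c_K$ whenever $x\in K^*$ is not a root of unity.

For an integer polynomial $R$, let $\|R\|$ be the sum of the absolute values of its coefficients. The product formula gives \emph{Liouville's inequality}: if $R\in\Z[x,y]$, $g,a\in K$ and $R(g,a)\ne0$, then
\begin{equation}\label{liouville}
\log|R(g,a)|_v\ge-\log\|R\|-(\deg_xR)\,h(g)-(\deg_yR)\,h(a).
\end{equation}

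We also use the pigeonhole principle in the form known as \emph{Siegel's lemma} \cite[Lem.~2.9.1]{hdg}: a system of $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients bounded by $B\ge1$, has a nonzero integer solution bounded by $(UB)^{E/(U-E)}$.

\subsection{$S$-integrality}\label{integrality}
A point $\gamma\in\overline K$ is \emph{$S$-integral relative to} $\alpha\in K$ if, for each $v\notin S$ and each $K$-conjugate $\gamma'$ of $\gamma$,
$$|\gamma'-\alpha|_v\ge1\ \text{ when } |\alpha|_v\le1,\qquad |\gamma'|_v\le1\ \text{ when }|\alpha|_v>1.$$
This property persists when $S$ is enlarged, or when $K$ is extended and $S$ is replaced by the places above it. If $\alpha$ is an $S$-integer, it implies that the monic minimal polynomial $f$ of $\gamma$ over $K$ satisfies
\begin{equation}\label{unit}
|f(\alpha)|_v\ge1\qquad\text{for all } v\notin S.
\end{equation}
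We write $\deg\gamma=[K(\gamma):K]$.

\subsection{Two determinants}
Let $M=l+k$. Consider the square matrix with columns indexed by $0\le t<M$, and with rows $(x_i^t)_t$ for $1\le i\le l$ and $\bigl(\binom tj\alpha^{t-j}\bigr)_t$ for $0\le j<k$. Its determinant is the classical \emph{confluent Vandermonde determinant}
\begin{equation}\label{vdm}
\Delta=\pm\prod_{i<i'}(x_i-x_{i'})\prod_{i}(\alpha-x_i)^k,
\end{equation}
obtained from the ordinary one by letting $k$ nodes coalesce at $\alpha$.

The second determinant is a Wronskian.

\begin{lem}\label{zero}
Let $P\in K[x,y]$ be nonzero, with $\deg_xP<m\le r$ and $\deg_yP<q$. If $\lambda,g\in K^*$ and $g\ne1$, then
$$\ord_{z=1}P(z,z^r)+\ord_{z=g}P(z,\lambda z^r)\le(m+1)q.$$
\end{lem}

\begin{proof}
Write $P=\sum_sP_s(x)y^s$. The nonzero polynomials among the $z^{rs}P_s(z)$, say $l\le q$ in number, have distinct degrees, so their Wronskian $W$ is nonzero. The $j$th derivative of $z^{rs}P_s(z)$ is $z^{rs-j}$ times a polynomial of degree less than $m$. Thus $W$ is a power of $z$ times a polynomial of degree at most $l(m-1)$.

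Each of $P(z,z^r)$ and $P(z,\lambda z^r)$ is a nontrivial linear combination of the $l$ polynomials, so it can replace one of them while changing $W$ only by a nonzero constant factor. A zero of either, of order $k$, is therefore a zero of $W$ of order at least $k-(l-1)$. Hence the sum in question is at most $l(m-1)+2(l-1)\le(m+1)q$.
\end{proof}

\section{Proof of the Main Theorem}

In the three lemmas below, $\alpha,\beta\in K^*$, the number $\alpha$ is not a root of unity, and $n$ is sufficiently large. In particular $\alpha^n\ne\beta$. The threshold for $n$ and all implied constants depend only on $K,S,\alpha,\beta$.

\begin{lem}\label{degree}
If $\gamma^n=\beta$ and $\beta$ is not a root of unity, then $\deg\gamma\gg n$. If $\gamma$ is a root of unity of order $n$, then $\deg\gamma\gg n/\log n$.
\end{lem}

\begin{proof}
In the first case, the norm $b\in K^*$ of $\gamma$ satisfies $b^n=\beta^{\deg\gamma}$. So $b$ is not a root of unity, and $h(\beta)\deg\gamma=n\,h(b)\ge c_Kn$. In the second case, if $n$ has $w\le\log_2n$ distinct prime factors, then
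\[
D\deg\gamma\ge[\Q(\gamma):\Q]=n\prod_{p\mid n}\Bigl(1-\frac1p\Bigr)\ge n\prod_{i=2}^{w+1}\Bigl(1-\frac1i\Bigr)=\frac n{w+1}.\qedhere
\]
\end{proof}

The first assertion shows that $z^n-\beta$ has a bounded number of irreducible factors over $K$, which recovers \cite[Th.~1.3$'$]{sook}. The next lemma is the only one that involves integrality.

\begin{lem}\label{upper}
Suppose that $\alpha$ and $\beta$ are $S$-integers, that $\gamma^n=\beta$, and that $\gamma$ is $S$-integral relative to $\alpha$. Then
$$\Sigma_n\le(n-\deg\gamma)\,h(\alpha)+O(\sqrt n\log n).$$
\end{lem}

\begin{proof}
Let $f$ be the minimal polynomial of $\gamma$ over $K$. Let $x_1,\dots,x_l$ be the roots of $(z^n-\beta)/f(z)$; they are distinct, and $l=n-\deg\gamma\ge0$. Form the determinant \eqref{vdm} with $k=\lceil\sqrt n\,\rceil$, so that $M=l+k\le2n$. Then
$$\frac{\Delta^2}{(\alpha^n-\beta)^{2k}}=\frac{\prod_{i<i'}(x_i-x_{i'})^2}{f(\alpha)^{2k}}$$
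lies in $K^*$. It has absolute value at most $1$ at each $v\notin S$, by \eqref{unit} and because $|x_i|_v\le1$ there. The product formula gives
$$k\,\Sigma_n\le\sum_{v\in S}\log|\Delta|_v.$$
At any place $v$, the entries in the first $l$ rows of the matrix are bounded by $\max(1,|\beta|_v)^2$, and those in the last $k$ rows by $M^k\max(1,|\alpha|_v)^M$. Expanding $\Delta$ into its $M!$ terms, we get
$$\log|\Delta|_v\le kM\log^+|\alpha|_v+O(n\log n).$$
Now sum over $v\in S$ and divide by $k$.
\end{proof}

\begin{lem}\label{lower}
For each $v\in S$,
$$\log|\alpha^n-\beta|_v\ge n\log^+|\alpha|_v-O\Bigl(\frac{n\log\log n}{(\log n)^2}\Bigr).$$
\end{lem}

\begin{proof}
We may assume $|\alpha|_v=|\beta|_v=1$, since otherwise the triangle inequality gives the result with error $O(1)$.

\emph{Step 1: a power of $\alpha$ near $1$.}
For $0<\varepsilon<1$, the set $\{x\in K_v \mid |x|_v=1\}$ is covered by $O(\varepsilon^{-D})$ arcs or residue classes of diameter at most $\varepsilon$. Take $\varepsilon=n^{-c}$ with $c=1/(4D)$. Two of the powers $\alpha^i$ with $0\le i\le n^{1/3}$ lie in the same piece. So for some $1\le q\le n^{1/3}$, the number $g=\alpha^q\ne1$ satisfies $|g-1|_v\le n^{-c}$. Write $n=qr+j$ with $0\le j<q$, and put $a=\beta\alpha^{-j}$. Then
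$$|g|_v=|a|_v=1,\qquad |g^r-a|_v=|\alpha^n-\beta|_v,\qquad h(g),\,h(a)=O(q).$$

\emph{Step 2: an auxiliary polynomial.}
Set
$$m=\lfloor r/(\log n)^2\rfloor,\qquad N=mq\sim n/(\log n)^2,\qquad L=N\log\log n.$$
Then $4\le4m\le r$, and
\begin{equation}\label{binom}
\binom tk\le\binom{2n}{3N}\le\Bigl(\frac{2en}{3N}\Bigr)^{3N}=e^{O(L)}\qquad(0\le t\le2n,\ 0\le k\le3N).
\end{equation}
We want a nonzero integer polynomial $P=\sum_{i<4m,\,s<q}p_{is}x^iy^s$ such that $P(z,z^r)$ vanishes to order at least $3N$ at $z=1$. This imposes the $3N$ equations $\sum p_{is}\binom{i+rs}k=0$, for $0\le k<3N$, on $4N$ unknowns. Since $i+rs<n$, Siegel's lemma and \eqref{binom} provide such a $P$ with $\|P\|\le e^{O(L)}$.

\emph{Step 3: a nonzero value.}
Put $\lambda=a/g^r$, and now let $k$ be the order of $P(z,\lambda z^r)$ at $z=g$. Lemma \ref{zero} gives $k\le(4m+1)q-3N\le2N$. The polynomial
$$R(x,y)=\sum p_{is}\binom{i+rs}kx^iy^s$$
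has $\|R\|\le e^{O(L)}$, and for every constant $\mu$,
$$R(z,\mu z^r)=\frac{z^k}{k!}\,\frac{d^k}{dz^k}P(z,\mu z^r).$$
Taking $\mu=\lambda$ shows that $R(g,a)\ne0$. Taking $\mu=1$ shows that $R(z,z^r)=(1-z)^NH(z)$ with $H\in\Z[z]$ of degree less than $n$. Multiplying by $(1-z)^{-N}=\sum_t\binom{t+N-1}{N-1}z^t$ and using \eqref{binom}, we find $\|H\|\le e^{O(L)}$.

\emph{Step 4: comparison.}
As $4m\,h(g)+q\,h(a)=O(N+q^2)=O(L)$, inequality \eqref{liouville} gives $|R(g,a)|_v\ge e^{-O(L)}$. Since $|a^s-g^{rs}|_v\le s|a-g^r|_v$, we also have
\begin{align*}
|R(g,a)|_v&\le|(1-g)^NH(g)|_v+|R(g,a)-R(g,g^r)|_v\\
&\le e^{O(L)}\bigl(n^{-cN}+|\alpha^n-\beta|_v\bigr).
\end{align*}
Thus $n^{-cN}+|\alpha^n-\beta|_v\ge e^{-O(L)}$. The first term is negligible because $L=o(N\log n)$. Hence $|\alpha^n-\beta|_v\ge e^{-O(L)}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The case $\beta=0$ is trivial. If $\beta$ is a root of unity, then so is each of its roots, and we may replace $\beta$ by $1$. Enlarge $S$ so that $\alpha$ and $\beta$ are $S$-integers. Then $\sum_{v\in S}\log^+|\alpha|_v=h(\alpha)>0$.

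Let $\gamma$ be a root of $\beta$ which is $S$-integral relative to $\alpha$, and let $n\ge1$ be least with $\gamma^n=\beta$. If $n$ is large, Lemmas \ref{lower} and \ref{upper} give
$$n\,h(\alpha)-O\Bigl(\frac{n\log\log n}{(\log n)^2}\Bigr)\le\Sigma_n\le(n-\deg\gamma)\,h(\alpha)+O(\sqrt n\log n).$$
Together with Lemma \ref{degree}, this yields
$$\frac n{\log n}\ll\deg\gamma\ll\frac{n\log\log n}{(\log n)^2}.$$
So $n$ is bounded, which leaves finitely many $\gamma$.
\end{proof}

Every constant above can be computed, so the bound for $n$ is effective. We finish with the two dynamical consequences drawn in \cite{sook}. The Chebyshev polynomial $T_d$ is defined by $T_d(z+z^{-1})=z^d+z^{-d}$.

\begin{cor}
Conjecture \ref{conj} holds for $z^d$ and for $T_d$, for every $d\ge2$.
\end{cor}

\begin{proof}
For both maps $\orb(\infty)=\{\infty\}$, so we may assume $\alpha,\beta\in K$. For $z^d$, the points $0$ and the roots of unity have finite forward orbits, and Theorem \ref{main-thm} applies directly.

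For $T_d$, enlarge $K$ and $S$ so that $\alpha=a+a^{-1}$ and $\beta=b+b^{-1}$ with $S$-units $a$ and $b$. Since $\alpha$ has infinite forward orbit, $a$ is not a root of unity. Each point of $\orb(\beta)$ has the form $\gamma+\gamma^{-1}$ with $\gamma$ a root of $b$, and
$$\gamma+\gamma^{-1}-\alpha=(\gamma-a)\bigl(1-(a\gamma)^{-1}\bigr).$$
The last factor is integral outside $S$. So if $\gamma+\gamma^{-1}$ is $S$-integral relative to $\alpha$, then $\gamma$ is $S$-integral relative to $a$, and Theorem \ref{main-thm} applies again.
\end{proof}

\end{document}
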